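\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Moment measures and Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu = g \cdot \gamma$ be a centered probability measure on $\mathbb{R}^n$
with finite Fisher information $I(g)$ relative to the standard Gaussian measure $\gamma$.
Kolesnikov and Kosov proved that the functional
$\mathcal{F}_{\gamma}(\rho) = {\rm Ent}\, \rho - \frac12 W_2^2(\rho \cdot \gamma, \nu)$
is bounded from below and that its centered minimizer $\mu$ lies at a bounded distance
from $\nu$, with constants depending only on $I(g)$.
We give a short elementary proof, which yields the sharp estimates
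$\mathcal{F}_{\gamma} \ge -\frac12 I(g)$ and $W_2^2(\mu,\nu) \le I(g)$.
It consists in comparing the minimizer with its dilations and its exponential tilts.
\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\nu$ on $\mathbb{R}^n$ is called the moment measure of a convex
function $\Phi$ if $\nabla \Phi$ takes $\mu = e^{-\Phi} dx$ to $\nu$.
For $\nu = p\, dx$ this is a weak form of the real K\"ahler--Einstein equation
$$
p(\nabla \Phi) \det D^2 \Phi = e^{-\Phi},
$$
which comes from toric geometry (see \cite{WZ}, \cite{BB}).
Cordero-Erausquin and Klartag \cite{CK} solved it for general $\nu$ by maximizing a
functional on convex functions. Santambrogio \cite{S} obtained $\mu$ by minimizing a
functional on measures. In terms of the standard Gaussian measure $\gamma$, with
$\nu = g \cdot \gamma$, his functional is
$$
\mathcal{F}_{\gamma}(\rho) = {\rm Ent}\, \rho - \frac12 W_2^2(\rho \cdot \gamma, g \cdot \gamma),
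\qquad {\rm Ent}\, \rho = \int \rho \log \rho \, d\gamma ,
$$
up to an additive constant. Here $W_2$ is the quadratic Kantorovich distance.

With a view to the same problem on the Wiener space, Kolesnikov and Kosov \cite{KK}
looked for dimension-free estimates. Their main theorem says that
$\mathcal{F}_{\gamma} \ge -C$ and that the centered minimizer satisfies
$W_2^2(\rho \cdot \gamma, g \cdot \gamma) \le C$, where $C$ depends only on
$$
I(g) = \int \frac{|\nabla g|^2}{g} \, d\gamma .
$$
Their proof bounds the Poincar\'e constant of $\mu$. It combines a stability theorem for the
log-Sobolev inequality \cite{FIL}, the Talagrand and Brascamp--Lieb inequalities, an entropy
identity for optimal transportation, a Caffarelli-type estimate, and E.~Milman's theorem
on concentration and isoperimetry \cite{M}.

The first of the two assertions has since been improved. Fathi \cite{F} showed that
$\mathcal{F}_{\gamma} \ge - {\rm Ent}\, g$ and that this is equivalent to the functional
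Santal\'o inequality. A short proof by stochastic calculus is due to
Courtade, Fathi, and Mikulincer \cite{CFM} (see also \cite{Lehec}).
Fathi's inequality controls the difference of the two terms of $\mathcal{F}_{\gamma}$,
whereas the second assertion requires a bound for each of them.
We are not aware of a proof of the second assertion other than the original one.

We prove both assertions at once, in the following form (see Theorem \ref{main}).

\begin{theorem}
\label{intro}
Let $g \cdot \gamma$ be a centered probability measure with $I(g) < \infty$, and let
$\rho \cdot \gamma$ be the centered minimizer of $\mathcal{F}_{\gamma}$. Then
$$
\mathcal{F}_{\gamma} \ge - \frac12 I(g)
\qquad \hbox{and} \qquad
W_2^2(\rho \cdot \gamma, g \cdot \gamma) \le I(g).
$$
\end{theorem}

Both constants are optimal. The centering of $g \cdot \gamma$ belongs to the setting of \cite{KK};
without it there is no minimizer (see Remark \ref{center}).

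The theorem reduces to the inequality
\begin{equation}
\label{key}
\int x_i^2 \, d\mu \le \int \frac{(\partial_i p)^2}{p} \, dy .
\end{equation}
Its origin is as follows. Subtracting a linear function from $\Phi$ translates the
Legendre transform $\Psi = \Phi^*$, so the minimality of $\mu$ gives
$$
\log \int e^{t x_i} d\mu \le \int \bigl( \Psi(y + t e_i) - \Psi(y) \bigr) p(y) \, dy .
$$
One moves the translation to $p$, compares the terms of order $t^2$, and applies the
Cauchy inequality. Since the right-hand side may be infinite, the actual proof uses
$\min(x_i, L)$ in place of $x_i$.
As in \cite{KK}, we take the existence and the form of the minimizer from \cite{S}.
Beyond that we need only basic facts about convex and Sobolev functions.
None of the tools listed above is used, and $g$ need not be smooth or positive.

Several ideas in this argument have appeared before. For smooth potentials the terms of order $t^2$
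give $\int x_i^2 d\mu \le \int \partial^2_{ii} \Psi \, d\nu$, which is the Brascamp--Lieb
inequality \cite{BL} for a linear function. The Brascamp--Lieb inequality is already written in
terms of $D^2 \Psi$ in \cite{KK}, where the operator norm of this matrix is estimated.
Its application to linear functions is the key step in the heat flow proofs of the Santal\'o
inequality by Nakamura and Tsuji \cite{NT} and by Cordero-Erausquin, Gozlan, Nakamura, and Tsuji \cite{CGNT}.
Bobkov and Ledoux \cite{BoL} obtained variance inequalities by second-order expansion of the
Pr\'ekopa--Leindler inequality, and Cordero-Erausquin \cite{CE} integrated the Laplacian of a
transport potential by parts to produce Fisher information.
For variations of extremizers of Santal\'o-type functionals by dilations, see \cite{K}.

\section{The variational problem}

\subsection{Notation}

We fix a probability measure $\nu = g \cdot \gamma = p \, dy$ on $\mathbb{R}^n$.

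\medskip
{\bf Assumption I.} One has $g \in W^{1,1}_{loc}$, $I(g) < \infty$, and $\int y \, d\nu = 0$.
\medskip

Recall that $\nabla g = 0$ a.e. on $\{g=0\}$; quotients by $g$ or $p$ are set equal to zero there.
For an absolutely continuous probability measure $\eta$ we write
$$
M(\eta) = \int |x|^2 d\eta, \qquad
H(\eta) = \int \log \frac{d\eta}{dx} \, d\eta, \qquad
T(\eta) = \max_{\pi} \int \langle x, y \rangle \, d\pi ,
$$
where $\pi$ runs over the couplings of $\eta$ and $\nu$.
We always assume $M(\eta) < \infty$, since otherwise both terms of $\mathcal{F}_{\gamma}$ are infinite.

It is standard that Assumption I implies $M(\nu) < \infty$. Indeed, for compactly supported $h \in W^{1,2}$,
$$
\int (|y|^2 - n) h^2 d\gamma = 2 \int h \langle y, \nabla h \rangle d\gamma
\le \frac12 \int |y|^2 h^2 d\gamma + 2 \int |\nabla h|^2 d\gamma ,
$$
and one applies this to cutoffs of $\sqrt{g}$.
Hence $\nabla p / p = \nabla g / g - y$ belongs to $L^2(\nu)$, and
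$\int \langle y, \nabla p \rangle \, dy = -n$ by integration by parts. Expanding the squares we get
\begin{align}
\label{info}
I(g) &= \int \frac{|\nabla p|^2}{p} \, dy + M(\nu) - 2n, \\
\label{dist}
W_2^2(\eta, \nu) &= M(\eta) + M(\nu) - 2 T(\eta).
\end{align}
For $\eta = \rho \cdot \gamma$ one has ${\rm Ent}\, \rho = H(\eta) + \frac12 M(\eta) + \frac n2 \log 2\pi$.
So by (\ref{dist}) the functional $\mathcal{F}_{\gamma}$ differs from $H + T$ by a constant.

\subsection{The minimum point}

The following result provides the minimizer referred to in Theorem \ref{intro}.
It is qualitative: existence is proved by compactness in a fixed dimension, and the form of
the minimizer is the first-order optimality condition.

\begin{theorem}
\label{exist}
{\rm (\cite[Theorem 4.1]{S})}
Let $\nu$ be a centered probability measure that is not supported on a hyperplane.
Then $H+T$ has a minimizer $\mu$, unique up to translation. It has the form
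$\mu = e^{-\Phi} dx$, where $\Phi \colon \mathbb{R}^n \to (-\infty, +\infty]$ is convex and lower semicontinuous, and
\begin{equation}
\label{dual}
T(\mu) = \int \Phi \, d\mu + \int \Psi \, d\nu, \qquad
\Psi(y) = \sup_x \bigl( \langle x, y \rangle - \Phi(x) \bigr).
\end{equation}
\end{theorem}

{\bf Assumption II.} The minimizer is chosen so that $\int x \, d\mu = 0$.
\medskip

Since $\mu$ is log-concave, $M(\mu)$ and $H(\mu) = -\int \Phi \, d\mu$ are finite.
Thus $\Psi \in L^1(\nu)$ and
\begin{equation}
\label{min}
\min (H + T) = \int \Psi \, d\nu .
\end{equation}
The absolutely continuous measure $\nu$ is concentrated on the interior $\Omega$ of the convex
set $\{\Psi < \infty\}$, where $\Psi$ is differentiable a.e.
By (\ref{dual}), an optimal coupling of $\mu$ and $\nu$ satisfies
$\Phi(x) + \Psi(y) = \langle x, y \rangle$, hence $x = \nabla \Psi(y)$, almost surely.
So $\nabla \Psi$ takes $\nu$ to $\mu$.

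We use minimality through the next lemma. Its second part is a form of the variational principle of \cite{CK}.

\begin{lemma}
\label{var}
{\rm (i)} $T(\mu) = n$.

{\rm (ii)} Let $v \colon \mathbb{R}^n \to \mathbb{R}$ be continuous and bounded from above, let $w \in L^1(\nu)$, and suppose that
\begin{equation}
\label{adm}
\Psi(y) + w(y) \ge \langle x, y \rangle - \Phi(x) + v(x), \qquad x \in \mathbb{R}^n, \ y \in \Omega .
\end{equation}
Then $\log \int e^{v} d\mu \le \int w \, d\nu$.
\end{lemma}

\begin{proof}
(i) On the image of $\mu$ under $x \mapsto \lambda x$, $\lambda > 0$, the functional $H+T$ equals
$H(\mu) - n \log \lambda + \lambda T(\mu)$. The derivative at $\lambda = 1$ must vanish.

(ii) Let $Z = \int e^v d\mu$ and $\eta = Z^{-1} e^v \cdot \mu$.
Since $e^v$ and $v e^v$ are bounded, $M(\eta) < \infty$ and $\Phi, v \in L^1(\eta)$.
By the definition of $H$ and by (\ref{adm}),
$$
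H(\eta) = \int (v - \Phi) \, d\eta - \log Z, \qquad
T(\eta) \le \int (\Phi - v) \, d\eta + \int (\Psi + w) \, d\nu .
$$
Add these relations and compare with (\ref{min}).
\end{proof}

\section{A priori estimates for the minimum point}

\subsection{Information controls the covariance}

We now prove (\ref{key}).

\begin{proposition}
\label{cov}
For every unit vector $e$,
$$
\int \langle x, e \rangle^2 d\mu \le \int \frac{(\partial_e p)^2}{p} \, dy .
$$
\end{proposition}

\begin{proof}
Fix $L > 0$ and set
$$
u(x) = \min(\langle x, e \rangle, L), \qquad
f(y) =
\begin{cases}
\min(\partial_e^+ \Psi(y), L), & y \in \Omega, \\
L, & y \notin \Omega,
\end{cases}
$$
where $\partial_e^+$ is the right derivative along $e$.
Since $f = u(\nabla \Psi)$ $\nu$-a.e., the law of $f$ under $\nu$ is the law of $u$ under $\mu$.
By convexity, for every $y \in \Omega$ the function $s \mapsto f(y+se)$ on $[0,\infty)$ is
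non-decreasing and continuous at $0$. In particular,
\begin{equation}
\label{dom}
f(y) \le f(y + se) \le L, \qquad y \in \Omega, \ s \ge 0 .
\end{equation}

Let $t > 0$. We claim that (\ref{adm}) holds for
$$
v = t u, \qquad w(y) = \int_0^t f(y + se) \, ds .
$$
Given $y \in \Omega$, choose $\tau \in [0,t]$ such that $f(y+se) < L$ for $0 \le s < \tau$
and $f(y+se) = L$ for $\tau < s \le t$. On the first interval
$f(y+se) = \partial_e^+ \Psi(y+se)$. Hence, by the lower semicontinuity and the definition of $\Psi$,
\begin{align*}
\Psi(y) + w(y) &\ge \Psi(y + \tau e) + (t - \tau) L \\
&\ge \langle x, y \rangle - \Phi(x) + \tau \langle x, e \rangle + (t-\tau) L
\ge \langle x, y \rangle - \Phi(x) + t u(x),
\end{align*}
as claimed. By (\ref{dom}) we have $w \in L^1(\nu)$, so Lemma \ref{var}(ii) yields
\begin{equation}
\label{tilt}
\log \int e^{tu} d\mu \le \int_0^t a(s) \, ds, \qquad a(s) = \int f(y + se) p(y) \, dy .
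\end{equation}

Let us expand both sides as $t \to 0^+$.
The function $\partial_e p$ vanishes a.e. outside $\Omega$. So for $r \ge 0$ estimate (\ref{dom}) bounds
$|f(y+re) \partial_e p(y)|$ by $(|f(y)| + L) |\partial_e p(y)|$, which is integrable by the Cauchy inequality.
Fubini's theorem and dominated convergence now give
\begin{align*}
a(s) - a(0) &= \int f(y) \bigl( p(y - se) - p(y) \bigr) dy \\
&= - \int_0^s \! \int f(y + re) \, \partial_e p(y) \, dy \, dr
= - s \int f \, \partial_e p \, dy + o(s).
\end{align*}
On the other hand, since $u \le L$ and $u \in L^2(\mu)$,
$$
\log \int e^{tu} d\mu = t \int u \, d\mu + \frac{t^2}{2} {\rm Var}_{\mu} u + o(t^2).
$$
The terms of order $t$ in (\ref{tilt}) cancel, because $a(0) = \int u \, d\mu$.
The terms of order $t^2$ give
$$
{\rm Var}_{\mu} u \le - \int f \, \partial_e p \, dy
\le \Bigl( \int u^2 d\mu \Bigr)^{1/2} \Bigl( \int \frac{(\partial_e p)^2}{p} \, dy \Bigr)^{1/2}.
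$$
As $L \to \infty$, the function $u$ tends in $L^2(\mu)$ to $\langle x, e \rangle$, which has zero mean.
This proves the proposition.
\end{proof}

The main result follows at once.

\begin{theorem}
\label{main}
Under Assumptions I and II, the minimizer $\mu = \rho \cdot \gamma$ satisfies
$$
W_2^2(\rho \cdot \gamma, g \cdot \gamma) \le I(g),
$$
and $\mathcal{F}_{\gamma} \ge - \frac12 I(g)$ on the whole domain of $\mathcal{F}_{\gamma}$.
\end{theorem}

\begin{proof}
Summing Proposition \ref{cov} over an orthonormal basis, we get $M(\mu) \le \int |\nabla p|^2 / p \, dy$.
By (\ref{dist}), Lemma \ref{var}(i), and (\ref{info}),
$$
W_2^2(\mu, \nu) = M(\mu) + M(\nu) - 2n \le \int \frac{|\nabla p|^2}{p} \, dy + M(\nu) - 2n = I(g).
$$
Since ${\rm Ent}\, \rho \ge 0$, we conclude that
$\mathcal{F}_{\gamma} \ge \mathcal{F}_{\gamma}(\rho) \ge -\frac12 W_2^2(\mu,\nu) \ge -\frac12 I(g)$.
\end{proof}

\begin{remark}
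\rm
{\bf (Sharpness).}
If $\nu = N(0,A)$, then $\mu = N(0, A^{-1})$ (see \cite{F}), and both $W_2^2(\mu,\nu)$ and $I(g)$
equal ${\rm Tr}(A + A^{-1}) - 2n$.
The factor $\frac12$ cannot be decreased either. For $n=1$ and $\nu = N(0,\sigma^2)$ one has
$\mathcal{F}_{\gamma}(1) = -\frac12 (\sigma - 1)^2$ and $I(g) = (\sigma - \sigma^{-1})^2$,
and the ratio tends to $-\frac12$ as $\sigma \to \infty$.
\end{remark}

\begin{remark}
\label{center}
\rm
{\bf (Centering).}
If $\nu$ has mean $b \ne 0$, translation of $\eta$ by a vector $z$ adds $\langle z, b \rangle$ to $H+T$,
so $\mathcal{F}_{\gamma}$ is unbounded from below.
Theorem \ref{main} remains true in this case if $\mathcal{F}_{\gamma}$ is restricted to centered measures $\eta$.
Indeed, by (\ref{info}) and (\ref{dist}), centering $\nu$ lowers both $I(g)$ and $W_2^2(\eta,\nu)$ by $|b|^2$.
\end{remark}

\subsection{The entropy bound}

We finish by showing that Theorem \ref{main} also implies the lower bound of \cite{F}.
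Nothing above depends on this subsection.

Let $\nu_t = g_t \cdot \gamma$ be the evolution of $\nu$ under the Ornstein--Uhlenbeck semigroup.
The following facts are classical (see \cite{OV}, \cite{BGL}): $\nu_t$ is centered,
$I(g_t)$ decreases to zero, $\int_0^\infty I(g_t) \, dt = {\rm Ent}\, g$, and
$W_2(\nu_t, \nu_{t+h}) \le h \sqrt{I(g_t)}$ for $h>0$.

\begin{corollary}
{\rm (\cite{F})} Under Assumption I one has $\mathcal{F}_{\gamma} \ge - {\rm Ent}\, g$.
\end{corollary}

\begin{proof}
Let $m(t)$ and $\mu_t$ be the minimal value and the centered minimizer of the functional associated with $\nu_t$.
We use $\mu_t$ as a competitor at time $t+h$. By the inequality
$\frac12(\alpha^2 - \beta^2) \le \alpha(\alpha-\beta)$, the triangle inequality, and Theorem \ref{main},
\begin{align*}
m(t+h) - m(t) &\le \tfrac12 W_2^2(\mu_t, \nu_t) - \tfrac12 W_2^2(\mu_t, \nu_{t+h}) \\
&\le W_2(\mu_t, \nu_t) \, W_2(\nu_t, \nu_{t+h}) \le h I(g_t).
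\end{align*}
Summation over $t = 0, h, \ldots, (N-1)h$ gives
$$
m(0) \ge m(Nh) - h \sum_{k=0}^{N-1} I(g_{kh}) \ge - \frac12 I(g_{Nh}) - h I(g) - {\rm Ent}\, g .
$$
It remains to let $N \to \infty$ and then $h \to 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL}
D.~Bakry, I.~Gentil, M.~Ledoux,
Analysis and geometry of Markov diffusion operators, Springer, 2014.

\bibitem{BB}
R.~J.~Berman, B.~Berndtsson,
Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties,
Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{BoL}
S.~G.~Bobkov, M.~Ledoux,
From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities,
Geom. Funct. Anal. 10 (2000), 1028--1052.

\bibitem{BL}
H.~J.~Brascamp, E.~H.~Lieb,
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation,
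J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CE}
D.~Cordero-Erausquin,
Some applications of mass transport to Gaussian-type inequalities,
Arch. Ration. Mech. Anal. 161 (2002), 257--269.

\bibitem{CGNT}
D.~Cordero-Erausquin, N.~Gozlan, S.~Nakamura, H.~Tsuji,
Duality and heat flow, arXiv:2403.15357.

\bibitem{CK}
D.~Cordero-Erausquin, B.~Klartag,
Moment measures, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{CFM}
T.~A.~Courtade, M.~Fathi, D.~Mikulincer,
Stochastic proof of the sharp symmetrized Talagrand inequality, arXiv:2407.09465.

\bibitem{F}
M.~Fathi,
A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure,
Electron. Commun. Probab. 23 (2018); arXiv:1806.06389.

\bibitem{FIL}
M.~Fathi, E.~Indrei, M.~Ledoux,
Quantitative logarithmic Sobolev inequalities and stability estimates,
Discrete Contin. Dyn. Syst. 36 (2016), 6835--6853.

\bibitem{K}
A.~V.~Kolesnikov,
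Homogeneous maximizers of the Blaschke--Santal\'o-type functionals, arXiv:2602.09818.

\bibitem{KK}
A.~V.~Kolesnikov, E.~D.~Kosov,
Moment measures and stability for Gaussian inequalities,
Theory Stoch. Process. 22(38) (2017), no.~2, 47--61; arXiv:1801.00140.

\bibitem{Lehec}
J.~Lehec,
On the stochastic proof of the Blaschke--Santal\'o inequality, arXiv:2512.08454.

\bibitem{M}
E.~Milman,
On the role of convexity in isoperimetry, spectral gap and concentration,
Invent. Math. 177 (2009), 1--43.

\bibitem{NT}
S.~Nakamura, H.~Tsuji,
The functional volume product under heat flow, arXiv:2401.00427.

\bibitem{OV}
F.~Otto, C.~Villani,
Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,
J. Funct. Anal. 173 (2000), 361--400.

\bibitem{S}
F.~Santambrogio,
Dealing with moment measures via entropy and optimal transport,
J. Funct. Anal. 271 (2016), 418--436; arXiv:1507.04187.

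\bibitem{WZ}
X.-J.~Wang, X.~Zhu,
K\"ahler--Ricci solitons on toric manifolds with positive first Chern class,
Adv. Math. 188 (2004), 87--103.

\end{thebibliography}

\end{document}
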